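\documentclass[10pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\Fb}{\overline{F}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\numberwithin{equation}{section}

\begin{document}
\title[The boundary layer tail]{A short proof of the continuity and discontinuity theorems for the boundary layer tail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Feldman and Kim proved three theorems on the boundary layer tail of a periodic, fully nonlinear elliptic Dirichlet problem. The tail has directional limits at each rational normal. It is H\"older continuous if the homogenized operator is rotation invariant or linear. In dimension $d\ge3$ it is generically discontinuous at all rational normals. We give short proofs of all three. For linear operators we obtain every H\"older exponent below $1$, in place of $1/d$ with a logarithmic loss. The main simplifications are a homogenization estimate proved in a whole half-space with one barrier, and an exact formula for the linear tail that uses only values of the solutions at distance between $1$ and $2$ from the boundary.
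\end{abstract}
\maketitle

\section{Introduction}

Let $F(M,y)$ be uniformly elliptic and positively $1$-homogeneous in $M$, and let $F$ and $\psi$ be $\Z^d$-periodic in $y$, with $d\ge2$. In a uniformly convex domain $U$ the solutions of
\[
F(D^2u^\e,\tfrac x\e)=0\ \text{ in } U,\qquad u^\e=\psi(\tfrac x\e)\ \text{ on }\partial U
\]
converge to a solution of a homogenized equation $\Fb(D^2u)=0$, whose boundary values depend only on the inner normal \cite{F}. These values come from a cell problem. For $\nu\in S^{d-1}$ and $s\in\R$, let $v^\nu_s$ be the bounded solution of
\begin{equation}\label{cell}
F(D^2v^\nu_s,y)=0\ \text{ in } H^\nu_s:=\{y\cdot\nu>s\},\qquad v^\nu_s=\psi\ \text{ on }\partial H^\nu_s .
\end{equation}
We record the values of all these solutions at height $t$ above their boundaries in one function on $\R^d$,
\[
S^\nu_t\psi(y):=v^\nu_{y\cdot\nu-t}(y).
\]
If $\nu$ is irrational, that is $\nu\notin\R\Z^d$, then $S^\nu_t\psi$ converges uniformly to a constant as $t\to\infty$. This constant $\mu(\nu)=\mu(\nu,\psi,F)$ is the \emph{boundary layer tail}. Its existence is due to Feldman \cite{F} and is reproved in Section \ref{s:cont}.

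Now let $\xi\in\Z^d\setminus\{0\}$ and $\hat\xi=\xi/|\xi|$. The solution $v^{\hat\xi}_s$ also has a limit $m_\xi(s)$ far from the boundary, but this limit varies periodically with $s$. Feldman and Kim \cite{FK} use it as the data of a second cell problem. For a unit vector $\eta\perp\xi$, let $w_\eta$ be the bounded solution of
\begin{equation}\label{cell2}
\Fb(D^2w_\eta)=0\ \text{ in }H^{\hat\xi}_0,\qquad w_\eta=m_\xi(-\eta\cdot y)\ \text{ on }\partial H^{\hat\xi}_0,
\end{equation}
and let $L_\xi(\eta)$ be its limit as $y\cdot\hat\xi\to\infty$. Their first theorem identifies $L_\xi(\eta)$ with the limit of $\mu$ along the geodesic that leaves $\hat\xi$ with velocity $\eta$.

\begin{thm}\label{t:dir}
There is $\alpha=\alpha(\Lambda)\in(0,1)$ with the following property. Let $\beta\in(0,1)$, $\psi\in C^{0,\beta}(\T^d)$, and $\nu=(\cos\theta)\hat\xi+(\sin\theta)\eta$ with $0<\theta<\pi$. Then
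\[
\limsup_{t\to\infty}\|S^\nu_t\psi-L_\xi(\eta)\|_\infty\le C(d,\Lambda,\beta)\|\psi\|_{C^{0,\beta}}(|\xi|\theta)^{\alpha\beta}.
\]
For irrational $\nu$ the left side is $|\mu(\nu)-L_\xi(\eta)|$.
\end{thm}

Here $\Lambda$ is the ellipticity ratio. The precise hypotheses on $F$, which are those of \cite{FK}, are listed in Section \ref{s:ops}.

\subsection{Main Results}
We give a short proof of Theorem \ref{t:dir} and of the two main theorems of \cite{FK}, which follow.

\begin{thm}\label{t:cont}
Suppose that $\Fb$ is rotation invariant or that $F$ is linear. For $\beta\in(0,1)$, $\psi\in C^{0,\beta}(\T^d)$ and irrational $\nu,\nu'$,
\begin{equation}\label{holder}
|\mu(\nu)-\mu(\nu')|\le C(d,\Lambda,\beta)\|\psi\|_{C^{0,\beta}}|\nu-\nu'|^{\alpha\beta/d}.
\end{equation}
If $F(M,y)=-\Tr(A(y)M)$ with $A\in C^3(\T^d)$, then also
\begin{equation}\label{linear}
|\mu(\nu)-\mu(\nu')|\le C(d,\Lambda,\beta,\|A\|_{C^3})\|\psi\|_{C^{0,\beta}}|\nu-\nu'|^{\beta}.
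\end{equation}
\end{thm}

The linear estimate in \cite{FK} assumes $A\in C^5$ and $\psi\in C^7$, and has modulus $\delta^{1/d}(1+\log^3\frac1\delta)$ with $\delta=|\nu-\nu'|$. It follows from \eqref{linear} with $\beta=1/d$.

\begin{thm}\label{t:disc}
Let $d\ge3$, and let $X$ be the complete metric space of pairs $(\psi,F)$ with $\psi\in C(\T^d)$ and $F$ independent of $y$ (see Section \ref{s:disc}). For each $\xi\in\Z^d\setminus\{0\}$, the pairs for which $\mu$ has no limit at $\hat\xi$ form an open dense subset of $X$. Hence, for a residual set of pairs, $\mu$ extends continuously to no rational direction.
\end{thm}

The proof of Theorem \ref{t:dir} in \cite{FK} passes through an oscillating problem in a rational half-space whose operator and data have incommensurate periods. This calls for an almost periodic decay lemma, a homogenization rate in strips, and an argument that joins the two through the unknown tails. The linear estimate there needs in addition $C^{3,\beta}$ bounds on $m_\xi$, which come from the Avellaneda--Lin theory and Green function estimates. We replace all of this by three observations.
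\begin{enumerate}
\item Suppose the data $g$ depend on one linear variable. Then the solutions for $F$ and $\Fb$ differ by at most $C|g|_{C^{0,\sigma}}$ in the whole half-space, for small $\sigma$ (Lemma \ref{l:hom}). Neither periodicity of $g$ nor convergence to a tail is needed, because the barrier $t^{-\alpha}$ absorbs the error made at height $t$.
\item This lets us homogenize in the original half-space. The only other estimate required is a tilting estimate, \eqref{tilt} below, used once for $F$ and once for $\Fb$.
\item For linear $F$, the tail is exactly an integral of $S^\nu_t\psi$ over $\T^d\times[1,2]$ against a kernel that is smooth in $\nu$ (Proposition \ref{p:formula}). So \eqref{linear} is a statement about unit scale, and needs no rational approximation.
\end{enumerate}

\subsection{Literature}
The two-scale picture near a rational direction goes back to Choi and Kim \cite{CK}, who treated Neumann conditions. From \cite{FK} we keep the problem \eqref{cell2}, the use of Nirenberg's theorem, the proof of exponential convergence for periodic data (a result of Tartar \cite{T} for linear equations), and the passage from Theorem \ref{t:dir} to \eqref{holder} by Diophantine approximation. The density argument in Section \ref{s:disc} is also theirs, except that we perturb the operator additively. Lemma \ref{l:hom} is a quantitative form of the perturbed test function method of Evans \cite{E}. Feldman and Zhang \cite{FZ} carried the method of \cite{FK} over to divergence form, and the dilation by $\tan\theta$ in Section \ref{s:rat} appears in their work.

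For linear equations in divergence form, G\'erard-Varet and Masmoudi \cite{GM} lifted the cell problem to $\T^d\times(0,\infty)$. The function $S^\nu_t\psi$ is their lift in the coordinates of Moskow \cite{M}, who treats it as an evolution in $t$ with a conserved density. Formulas for the tail were found by Moskow and Vogelius \cite{MV}, Prange \cite{P}, and Armstrong, Kuusi, Mourrat and Prange \cite{AKMP}. They contain the normal derivative of an adjoint boundary layer. Proposition \ref{p:formula} is a relative of these formulas in which a cutoff takes the place of that boundary layer.

Starting from the formula of \cite{AKMP}, Shen and Zhuge \cite{SZ} used weighted estimates at Diophantine directions to prove $W^{1,p}$ regularity of the tail for all $p<\infty$, for systems with smooth coefficients. So for smooth $A$ the exponents in \eqref{linear} are not new. They also remark that the non-divergence case is easy because its first order correctors vanish. We do not rely on that remark, since the tail involves the correctors of the adjoint operator, which need not vanish.

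\subsection{Outline of the Paper}
Section \ref{s:pre} states the classical results we use and proves a boundary estimate. Section \ref{s:per} treats data that are periodic along the boundary. Theorem \ref{t:dir} is proved in Section \ref{s:rat}, estimate \eqref{holder} in Section \ref{s:cont}, Theorem \ref{t:disc} in Section \ref{s:disc}, and estimate \eqref{linear} in Section \ref{s:lin}. No result of \cite{FK} is assumed.

\section{Preliminaries}\label{s:pre}

\subsection{Notation}
We write $|\psi|_\beta$ for the H\"older seminorm and $\|\psi\|_\beta=\|\psi\|_\infty+|\psi|_\beta$. Until Section \ref{s:lin}, the constants $C,c>0$ depend only on $d$, $\Lambda$ and the H\"older exponent in use. Solutions are viscosity solutions, and solutions in half-spaces are always bounded.

\subsection{The class of operators}\label{s:ops}
Besides periodicity in $y$, we assume:
\begin{enumerate}
\item[(i)] $\Tr N\le F(M,y)-F(M+N,y)\le\Lambda\Tr N$ for $N\ge0$;
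\item[(ii)] $|F(M,y)-F(M,z)|\le C_F(1+|M|)|y-z|$ for some $C_F$;
\item[(iii)] $F(tM,y)=tF(M,y)$ for $t>0$.
\end{enumerate}
The constant $C_F$ enters no estimate. With the Pucci operators $\cP^+(N)=\Lambda\Tr N_+-\Tr N_-$ and $\cP^-(N)=-\cP^+(-N)$, condition (i) gives
\begin{equation}\label{pucci}
F(M,y)-\cP^+(N)\le F(M+N,y)\le F(M,y)-\cP^-(N).
\end{equation}

We use the following standard facts \cite{CC,CIL,IL}. The comparison principle holds in bounded domains, and solutions are stable under locally uniform limits. If $u$ is a subsolution and $v$ a supersolution of $F=0$, then $\cP^+(D^2(u-v))\ge0$. (By \eqref{pucci}, $v+\phi$ is a supersolution wherever $\cP^+(D^2\phi)\le0$, so this follows from comparison in small balls.) Functions with $\cP^+(D^2w)\ge0$ obey the strong maximum principle. Finally, solutions satisfy the interior H\"older estimate of Krylov and Safonov. In particular there is $K=K(d,\Lambda)>1$ such that every solution in $B_{Kr}$ satisfies
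\begin{equation}\label{KS}
\osc_{B_r}v\le\tfrac12\osc_{B_{Kr}}v .
\end{equation}

\subsection{Correctors and solutions of two variables}

\begin{thm}[Evans \cite{E}]\label{t:evans}
For each symmetric matrix $M$ there is a unique number $\Fb(M)$ such that $F(M+D^2V_M,y)=\Fb(M)$ has a periodic solution $V_M$. The operator $\Fb$ satisfies \textup{(i)} and \textup{(iii)}, and it is linear if $F$ is.
\end{thm}

The Krylov--Safonov estimate on a large ball, together with periodicity, gives $\osc V_M\le\frac12\osc V_M+C|M|$. So we may assume $\|V_M\|_\infty\le C|M|$.

\begin{thm}[Nirenberg \cite{N}; for viscosity solutions see {\cite[Theorem A.1]{G}}]\label{t:nir}
There is $\gamma=\gamma(\Lambda)\in(0,1)$ such that, if $G$ is an operator on symmetric $2\times2$ matrices satisfying \textup{(i)} and $G(0)=0$, then every solution of $G(D^2W)=0$ in $B_1\subset\R^2$ satisfies $\|D^2W\|_{C^{0,\gamma}(B_{1/2})}\le C(\Lambda)\osc_{B_1}W$.
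\end{thm}

This applies to solutions of $\Fb(D^2w)=0$ of the form $w(y)=W(E^Ty)$, where $E$ is a $d\times2$ matrix with orthonormal columns. Indeed $W$ then solves the equation with $G(N)=\Fb(ENE^T)$. From now on we fix
\[
\alpha:=\gamma/6 .
\]

\subsection{A barrier at the boundary}

\begin{lem}\label{l:bar}
Let $\Omega$ be an open subset of a half-space $H$, and let $x_0\in\partial H$, $\beta\in(0,1)$, $a\in\R$, $b\ge0$. Let $w$ be bounded and upper semicontinuous on $\overline\Omega$, with $\cP^+(D^2w)\ge0$ in $\Omega$. If $w\le a+b|x-x_0|^\beta$ on $\partial\Omega$, then $w\le a+Cb|x-x_0|^\beta$ in $\Omega$.
\end{lem}

\begin{proof}
Let $h(x)=\operatorname{dist}(x,\partial H)$ and $B(x)=|x-x_0|^\beta+\frac{\Lambda d}{1-\beta}h(x)^\beta$. Since $h\le|x-x_0|$,
\[
\cP^+(D^2B)\le\Lambda d\beta\,\big(|x-x_0|^{\beta-2}-h^{\beta-2}\big)\le0\quad\text{in }H.
\]
For $\e>0$ we have $w\le a+(b+\e)B$ on $\partial\Omega$ and for large $|x|$, hence in $\Omega$. Let $\e\to0$.
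\end{proof}

The case $b=0$ gives the maximum and comparison principles in half-spaces. Perron's method, with the barriers $B$, then solves \eqref{cell} uniquely for every bounded uniformly continuous $\psi$, periodic or not. The lemma also shows that the solution $v$ in $H$ with data $\psi$ satisfies
\begin{equation}\label{bdry}
|v(x)-\psi(x_0)|\le C|\psi|_\beta|x-x_0|^\beta\qquad(x\in H,\ x_0\in\partial H).
\end{equation}

\begin{lem}\label{l:move}
For bounded $\psi\in C^{0,\beta}(\R^d)$, unit vectors $\nu,\nu'$ and $t,t'>0$,
\[
\|S^\nu_t\psi-S^{\nu'}_{t'}\psi\|_\infty\le C|\psi|_\beta\big(t|\nu-\nu'|+|t-t'|\big)^\beta .
\]
In particular $|v^\nu_s-v^\nu_{s'}|\le C|\psi|_\beta|s-s'|^\beta$ where both are defined.
\end{lem}

\begin{proof}
Fix $y$, and put $h(x)=(x-y)\cdot\nu+t$ and $h'(x)=(x-y)\cdot\nu'+t'$. Let $v$ and $v'$ be the solutions in $H=\{h>0\}$ and $H'=\{h'>0\}$ with data $\psi$. We must estimate $v(y)-v'(y)$. By \eqref{bdry}, $|v-\psi|\le C|\psi|_\beta h^\beta$, and likewise for $v'$. On $\partial(H\cap H')$ one of $h,h'$ vanishes. Hence on that set, with $x_0=y-t\nu\in\partial H$,
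\[
|v-v'|\le C|\psi|_\beta|h-h'|^\beta\le C|\psi|_\beta\Big[\big(t|\nu-\nu'|+|t-t'|\big)^\beta+|\nu-\nu'|^\beta|x-x_0|^\beta\Big].
\]
Apply Lemma \ref{l:bar} to $\pm(v-v')$ in $H\cap H'$, and note that $|y-x_0|=t$.
\end{proof}

\section{Half-space Solutions that are Periodic along the Boundary}\label{s:per}

\begin{lem}\label{l:per}
Let $n\in S^{d-1}$, and let $\psi$ be bounded and uniformly continuous. Suppose that $F$ and $\psi$ are invariant under a group of translations $\Gamma\subset n^\perp$, and that each point of $n^\perp$ is within distance $\ell$ of $\Gamma$. Then $v^n_s$ has a limit $m(s)$ as $y\cdot n\to\infty$, and
\begin{equation}\label{exp}
\sup_y|S^n_t\psi(y)-m(y\cdot n-t)|\le C\|\psi\|_\infty e^{-ct/\ell}.
\end{equation}
If $\psi\in C^{0,\beta}$, then $\|m\|_\beta\le C\|\psi\|_\beta$, and for each unit vector $\nu\ne n$ there is $t>0$ such that
\begin{equation}\label{tilt}
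\sup_y|S^\nu_t\psi(y)-m(y\cdot n-t)|\le C\|\psi\|_\beta\,(\ell|\nu-n|)^{\beta/2}.
\end{equation}
\end{lem}

\begin{proof}
Let $\omega(t)$ be the oscillation of $v^n_s$ in $H^n_{s+t}$. By the maximum principle it equals the oscillation on $\partial H^n_{s+t}$. By uniqueness $v^n_s$ is $\Gamma$-invariant, so $\omega(t)$ is also the oscillation on any disc of radius $\ell$ in that hyperplane. Thus \eqref{KS} gives $\omega(t+K\ell)\le\frac12\omega(t)$, which yields the limit $m(s)$ and \eqref{exp}.

The bound on $m$ follows from Lemma \ref{l:move}. Finally, put $\kappa=\ell|\nu-n|$ and $t=\ell\kappa^{-1/2}$. By Lemma \ref{l:move} and \eqref{exp}, the left side of \eqref{tilt} is at most $C\|\psi\|_\beta(\kappa^{\beta/2}+e^{-c/\sqrt\kappa})\le C\|\psi\|_\beta\kappa^{\beta/2}$.
\end{proof}

We use the lemma in two situations, both with $n=\hat\xi$. Fix an index $i$ with $\xi_i\neq0$.

\smallskip
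(a) \emph{The operator $F$ with data $\psi\in C(\T^d)$.} The group $\Z^d\cap\xi^\perp$ contains the $d-1$ independent vectors $\xi_ie_j-\xi_je_i$, $j\ne i$, so we may take $\ell=d|\xi|$. This defines $m_\xi$. By uniqueness,
\begin{equation}\label{mper}
m_\xi(s+\hat\xi\cdot k)=m_\xi(s)\qquad(k\in\Z^d).
\end{equation}
By comparison, $\psi\mapsto m_\xi$ is $1$-Lipschitz in the supremum norm. So $m_\xi$ is continuous for every continuous $\psi$.

\smallskip
(b) \emph{The operator $\Fb$ with data $m_\xi(-\eta\cdot y)$.} By \eqref{mper}, $m_\xi$ has the period $|\hat\xi_i|\le1$, so we may take $\ell=1$. The operator and data are also invariant under translations along $\xi$. Hence the function $m$ of the lemma is a constant, and this constant is $L_\xi(\eta)$. It too is $1$-Lipschitz in $\psi$, and $|L_\xi(\eta)|\le\|\psi\|_\infty$.

\section{Asymptotics near a Rational Direction}\label{s:rat}

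\subsection{Homogenization in a whole half-space}

\begin{lem}\label{l:hom}
Let $H$ be any half-space and $0<\sigma\le\alpha$. Let $g\in C^{0,\sigma}(\R^d)$ be bounded and depend only on $\eta\cdot y$, for some vector $\eta$. If $F(D^2u,y)=0$ and $\Fb(D^2w)=0$ in $H$, with $u=w=g$ on $\partial H$, then
\[
\sup_H|u-w|\le C|g|_\sigma .
\]
\end{lem}

\begin{proof}
By homogeneity we may assume $|g|_\sigma\le1$. Let $\nu$ be the inner normal of $H$ and $h(x)=\operatorname{dist}(x,\partial H)$. By \eqref{bdry},
\begin{equation}\label{near}
|u-w|\le Ch^\sigma\quad\text{in }H.
\end{equation}
By uniqueness, $w$ is invariant under translations orthogonal to $\nu$ and $\eta$, so Theorem \ref{t:nir} applies to it.

Fix $y$ with $t:=h(y)\ge3$, and put $r=t^{2\alpha}$. Then $r\le t/2$ and $r^{2+\gamma}\le r^3=t^\gamma$. Let $q$ be the second order Taylor polynomial of $w$ at $y$, and let $M=D^2w(y)$. By \eqref{bdry}, $\osc_{B_t(y)}w\le Ct^\alpha$. So Theorem \ref{t:nir}, rescaled, gives
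\[
|M|\le Ct^{\alpha-2},\qquad |w-q|\le Ct^{\alpha-2-\gamma}r^{2+\gamma}\le Ct^{\alpha-2}\quad\text{in }B_r(y).
\]
Since $\Fb(M)=0$, the function $\tilde w=q+V_M$ solves $F(D^2\tilde w,x)=0$ exactly, and
\begin{equation}\label{approx}
|w-\tilde w|\le Ct^{\alpha-2}\quad\text{in }B_r(y).
\end{equation}

For $\e>0$ put $b=h^{-\alpha}-\e h$ and $Z=u-w+b$. In $B_r(y)$ we have $D^2b\ge\alpha(2t)^{-\alpha-2}\,\nu\otimes\nu$. Hence, for a small $c(d,\Lambda)>0$, the function $\phi(x)=b(x)-ct^{-\alpha-2}|x-y|^2$ satisfies $\cP^-(D^2\phi)\ge0$ there. By \eqref{pucci}, $u+\phi$ is a subsolution. Comparing it with $\tilde w$ in $B_r(y)$ and using \eqref{approx}, we get
\[
Z(y)\le\max_{\partial B_r(y)}Z-ct^{3\alpha-2}+Ct^{\alpha-2}.
\]
Let $Z^*=\sup_{\{h\ge1\}}Z$, which is finite. We have shown that there is $t_0=t_0(d,\Lambda,\sigma)$ such that
\[
Z(y)\le Z^*-h(y)^{-2}\quad\text{whenever }h(y)\ge t_0 .
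\]
Along a maximizing sequence for $Z^*$ the height $h$ is bounded, because of the term $-\e h$. So eventually $h<t_0$ along it, and \eqref{near} gives $Z^*\le Ct_0^\sigma+1$. Letting $\e\to0$ we obtain $u-w\le C$ in $\{h\ge1\}$, and \eqref{near} covers the rest of $H$. The bound for $w-u$ follows in the same way from the supersolution $u-\phi$.
\end{proof}

\subsection{Proof of Theorem \ref{t:dir}}
We may assume $\|\psi\|_\beta\le1$. We may also assume $|\xi|\theta\le1$, since the quantity to be estimated is at most $2$. Fix $s\in\R$ and put $H=H^\nu_s$. The heights $t_1,t_2$ below do not depend on $s$.

\smallskip
\emph{Step 1: Replacing the data.} Let $t_1$ be given by \eqref{tilt} in situation (a), and let $v=v^\nu_{s-t_1}$. On $\partial H$ we have $v=S^\nu_{t_1}\psi$ and $y\cdot\hat\xi=s/\cos\theta-(\tan\theta)\,\eta\cdot y$. Let $u$ be the solution for $F$ in $H$ with data
\[
g(y)=m_\xi\big(a-(\tan\theta)\,\eta\cdot y\big),\qquad a=\frac{s}{\cos\theta}-t_1 .
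\]
By \eqref{tilt} and comparison, $|v-u|\le C(|\xi|\theta)^{\beta/2}$ in $H$.

\smallskip
\emph{Step 2: Replacing the operator.} Let $w$ be the solution for $\Fb$ in $H$ with data $g$. Since $|m_\xi|_{\alpha\beta}\le2\|m_\xi\|_\beta\le C$, we have $|g|_{\alpha\beta}\le C\theta^{\alpha\beta}$. Lemma \ref{l:hom} gives $|u-w|\le C\theta^{\alpha\beta}$ in $H$.

\smallskip
\emph{Step 3: Replacing the direction.} Let $w'$ be the solution for $\Fb$ in $H^\nu_0$ with data $m_\xi(-\eta\cdot y)$. By \eqref{tilt} in situation (b), there is $t_2$ such that $|w'-L_\xi(\eta)|\le C\theta^{\beta/2}$ on $\partial H^\nu_{t_2}$, and hence in $H^\nu_{t_2}$. Since $\nu$ and $\eta$ are independent, we can choose $z$ with $z\cdot\nu=-s\tan\theta$ and $z\cdot\eta=-a$. The equation $\Fb=0$ is invariant under dilations and translations, so $w(y)=w'((\tan\theta)y+z)$. Therefore $|w-L_\xi(\eta)|\le C\theta^{\beta/2}$ where $y\cdot\nu\ge s+t_2\cot\theta$.

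\smallskip
Add the three estimates. Since $s$ was arbitrary and $\alpha<1/2$, we obtain $\|S^\nu_t\psi-L_\xi(\eta)\|_\infty\le C(|\xi|\theta)^{\alpha\beta}$ for all $t\ge t_1+t_2\cot\theta$. \qed

\section{Continuity of the Tail}\label{s:cont}

\begin{lem}\label{l:mink}
Let $\nu\in S^{d-1}$ and $0<\delta\le1$. There is $\xi\in\Z^d\setminus\{0\}$ such that $|\xi|\,\angle(\xi,\nu')\le C\delta^{1/d}$ for every unit vector $\nu'$ with $|\nu-\nu'|\le\delta$.
\end{lem}

\begin{proof}
Consider a closed box centered at $0$, with half-side $\delta^{1/d-1}$ along $\nu$ and half-sides $\delta^{1/d}$ in $d-1$ orthogonal directions. Its volume is $2^d$, so by Minkowski's theorem it contains a lattice point $\xi\ne0$. We may take $\xi\cdot\nu\ge0$. Then $|\xi|\,\angle(\xi,\nu)\le\frac\pi2|\xi-(\xi\cdot\nu)\nu|\le C\delta^{1/d}$, and $|\xi|\,\angle(\nu,\nu')\le\frac\pi2|\xi|\delta\le C\delta^{1/d}$.
\end{proof}

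If $\nu$ is irrational, its angle with a lattice vector is never $0$ or $\pi$. Letting $\delta\to0$, we see from Lemma \ref{l:mink} and Theorem \ref{t:dir} that $S^\nu_t\psi$ converges uniformly to a constant. Thus $\mu(\nu)$ exists for H\"older data. By comparison it exists for all $\psi\in C(\T^d)$ and is $1$-Lipschitz in $\psi$.

\begin{proof}[Proof of \eqref{holder}]
We first check that each $L_\xi$ is constant. Let $E$ have columns $\eta,\hat\xi$. By uniqueness $w_\eta(y)=W(E^Ty)$, where
\[
\Fb(E\,D^2W\,E^T)=0\ \text{ in }\{z_2>0\},\qquad W(z_1,0)=m_\xi(-z_1).
\]
A rotation invariant $\Fb$ depends only on eigenvalues, so in that case this problem does not depend on $\eta$. If $\Fb$ is linear, average the equation over a period in $z_1$. The average of $W$ is then a bounded affine function of $z_2$, so $L_\xi(\eta)$ is the mean of $m_\xi$.

Now let $\delta=|\nu-\nu'|$, which we may assume lies in $(0,1]$, and take $\xi$ from Lemma \ref{l:mink}. By Theorem \ref{t:dir}, both $\mu(\nu)$ and $\mu(\nu')$ are within $C\|\psi\|_\beta\delta^{\alpha\beta/d}$ of the constant $L_\xi$.
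\end{proof}

\section{Discontinuity of the Tail}\label{s:disc}

As in \cite{FK}, let $\mathrm{UE}_d$ be the set of operators $F(M)$ satisfying (iii), and (i) for some $\Lambda$, with the metric
\[
\sup_{|M|=1}|F_1(M)-F_2(M)|+\|DF_1-DF_2\|_\infty .
\]
It is a closed subset of the Banach space of positively homogeneous Lipschitz functions. Hence $X=C(\T^d)\times\mathrm{UE}_d$ is complete. For these operators $\Fb=F$.

Fix $\xi$. Theorem \ref{t:dir} and uniform approximation of $\psi$ show that, for every pair in $X$, $\mu(\nu)-L_\xi(\eta)\to0$ as $\theta\to0$ through irrational $\nu$, uniformly in $\eta$. Each geodesic contains only countably many rational directions. So the pairs for which $\mu$ has no limit at $\hat\xi$ are exactly those in
\[
X_\xi=\{(\psi,F)\in X:\ L_\xi(\,\cdot\,;\psi,F)\text{ is not constant}\}.
\]
Theorem \ref{t:disc} therefore follows from the next two lemmas, by intersecting the sets $X_\xi$ over $\xi$.

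\begin{lem}\label{l:open}
The function $m_\xi$, in the supremum norm, and each number $L_\xi(\eta)$ depend continuously on $(\psi,F)\in X$. In particular $X_\xi$ is open.
\end{lem}

\begin{lem}\label{l:dense}
If $d\ge3$, then $X_\xi$ is dense in $X$.
\end{lem}

\begin{proof}[Proof of Lemma \ref{l:open}]
Both quantities are $1$-Lipschitz in $\psi$, so we may fix a H\"older $\psi$ and let $F_k\to F$. The $F_k$ satisfy (i) with a common $\Lambda$. In a fixed half-space, with fixed H\"older data, the solutions for $F_k$ converge locally uniformly to the solution for $F$. Indeed they are precompact by the interior estimate, and every limit solves the Dirichlet problem for $F$ by stability and \eqref{bdry}. In the setting of Lemma \ref{l:per} their limits at infinity converge too, because \eqref{exp} is uniform in $k$.

In situation (a) this gives $m_\xi(\cdot;\psi,F_k)\to m_\xi(\cdot;\psi,F)$ pointwise. The convergence is uniform, since these functions have a common period and a common H\"older bound. By comparison we may then use the data $m_\xi(-\eta\cdot y;\psi,F)$ in \eqref{cell2} for every $F_k$, at a cost $o(1)$. Situation (b) now gives the convergence of $L_\xi(\eta)$.
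\end{proof}

\begin{proof}[Proof of Lemma \ref{l:dense}]
Let $f\in C(\R)$ have the periodicity \eqref{mper}. Then $f(\hat\xi\cdot y)$ is $\Z^d$-periodic and is constant on each $\partial H^{\hat\xi}_s$. So adding it to $\psi$ adds $f$ to $m_\xi$. Taking $f(s)=\e\cos(2\pi|\xi|s)$, we see that the pairs with nonconstant $m_\xi$ are dense. It thus suffices to approximate a pair $(\psi,F)\notin X_\xi$ for which $m:=m_\xi(\cdot;\psi,F)$ is not constant.

Choose orthonormal $\eta_1,\eta_2\perp\xi$, and put
\[
F_\e(M)=F(M)-\e\max\{\eta_1\cdot M\eta_1,0\},\qquad
\psi_\e(y)=\psi(y)+\big(m-m_\xi(\cdot;\psi,F_\e)\big)(\hat\xi\cdot y).
\]
Then $F_\e\to F$ in $\mathrm{UE}_d$, and $\psi_\e\to\psi$ by Lemma \ref{l:open}. Moreover $m_\xi(\cdot;\psi_\e,F_\e)=m$. So the solutions $w_\eta$ and $w^\e_\eta$ of \eqref{cell2} for the two pairs have the same data. They are $C^2$ by Theorem \ref{t:nir}.

The function $w_{\eta_2}$ is constant along $\eta_1$, so it also solves $F_\e=0$. Hence $L_\xi(\eta_2)$ is unchanged.

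Since $F_\e\le F$, we have $w_{\eta_1}\le w^\e_{\eta_1}$. If the two were identical, subtracting their equations would give $\partial^2_{\eta_1}w_{\eta_1}\le0$. A bounded concave function on a line is constant, so $m$ would be constant, which it is not. By the strong maximum principle, $w_{\eta_1}<w^\e_{\eta_1}$ in $H^{\hat\xi}_0$. By periodicity the difference has a positive lower bound on $\partial H^{\hat\xi}_1$, and hence in $H^{\hat\xi}_1$. So $L_\xi(\eta_1)$ strictly increases. As $L_\xi$ was constant for $(\psi,F)$, we conclude that $(\psi_\e,F_\e)\in X_\xi$.
\end{proof}

\section{An Exact Formula in the Linear Case}\label{s:lin}

Let $A\in C^3(\T^d)$ be symmetric with $I\le A\le\Lambda I$. Write $\cL v=\Tr(AD^2v)$ and $\cL^*h=\sum_{i,j}\partial_i\partial_j(A_{ij}h)$. Constants may now depend also on $\|A\|_{C^3}$.

We recall the Fredholm alternative on the torus (see \cite[Chapter 3]{BLP} and \cite{AL}), which together with Schauder theory applies to every elliptic $A\in C^{2,1/2}$. The periodic solutions of $\cL^*\rho=0$ are the multiples of one function $\rho>0$ with $\int_{\T^d}\rho=1$, and $\cL^*$ is an isomorphism between the mean zero subspaces of $C^{2,1/2}(\T^d)$ and $C^{0,1/2}(\T^d)$. Its inverse depends continuously on $A\in C^{2,1/2}$. Since bounded subsets of $C^3$ are precompact in $C^{2,1/2}$, the inverse has norm at most $C$.

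Let $\chi_\nu$ be the periodic, mean zero solution of
\[
\cL^*\chi_\nu=-2\dv(\rho A\nu).
\]
It is linear in $\nu$. Both $\rho=1-(\cL^*)^{-1}\cL^*1$ and $\chi_\nu$ are bounded by $C$ in $C^{2,1/2}$. Put
\[
a_\nu=\nu\cdot A\nu,\qquad p_\nu=a_\nu\rho+2\dv(\chi_\nu A\nu),\qquad q_\nu=a_\nu\chi_\nu .
\]
Fix a smooth $\phi:\R\to\R$ with $\phi(t)=0$ for $t\le1$ and $\phi(t)=t$ for $t\ge2$.

\begin{prop}\label{p:formula}
For irrational $\nu$ and $\psi\in C^{0,\beta}(\T^d)$,
\begin{equation}\label{formula}
\mu(\nu)\int_{\T^d}a_\nu\rho\,dy=\int_1^2\!\!\int_{\T^d}S^\nu_t\psi\,\big(\phi''(t)p_\nu+\phi'''(t)q_\nu\big)\,dy\,dt .
\end{equation}
\end{prop}

\begin{proof}
Let $f\in C_c^\infty(0,\infty)$. Write $t=y\cdot\nu-s$ and $v_s=v^\nu_s$, and put $h_s(y)=f(t)\rho(y)+f'(t)\chi_\nu(y)$. The product rule reads
\[
\cL^*\big(f(t)k(y)\big)=f\,\cL^*k+2f'\dv(kA\nu)+f''a_\nu k .
\]
By the equations for $\rho$ and $\chi_\nu$, it gives $\cL^*h_s=f''p_\nu+f'''q_\nu$. Since $\cL v_s=0$,
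\[
v_s\,\cL^*h_s=\dv J_s,\qquad J_s:=v_s\dv(h_sA)-h_sADv_s ,
\]
where $J_s$ is extended by zero outside $H^\nu_s$. By Lemma \ref{l:move} and the interior Schauder estimate, $v_s$ depends continuously on $s$ in $C^2_{\rm loc}$. For $y$ in a bounded set, $J_s(y)$ vanishes outside a bounded range of $s$. So $J=\int_\R J_s\,ds$ is a $C^1$ vector field. It is periodic, because $J_{s+z\cdot\nu}(y+z)=J_s(y)$ for $z\in\Z^d$. Hence $\int_{\T^d}\dv J=0$. Changing variables from $s$ to $t$, we obtain
\[
\int_0^\infty\!\!\int_{\T^d}S^\nu_t\psi\,\big(f''(t)p_\nu+f'''(t)q_\nu\big)\,dy\,dt=0 .
\]

Take $f(t)=\phi(t)-R\phi(t/R)$ with $R>1$, which is supported in $[1,2R]$. We find that the right side of \eqref{formula} equals
\[
\int_1^2\!\!\int_{\T^d}S^\nu_{Rt}\psi\,\big(\phi''(t)p_\nu+R^{-1}\phi'''(t)q_\nu\big)\,dy\,dt .
\]
Let $R\to\infty$. Since $S^\nu_{Rt}\psi\to\mu(\nu)$ uniformly, $\int_1^2\phi''=1$ and $\int_{\T^d}p_\nu=\int_{\T^d}a_\nu\rho$, this tends to the left side of \eqref{formula}.
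\end{proof}

\begin{proof}[Proof of \eqref{linear}]
The functions $a_\nu,p_\nu,q_\nu$ are polynomials in $\nu$ with coefficients bounded by $C$, and $\int_{\T^d}a_\nu\rho\ge1$. So \eqref{formula} and Lemma \ref{l:move} give
\[
|\mu(\nu)-\mu(\nu')|\le C\|\psi\|_\infty|\nu-\nu'|+C\sup_{1\le t\le2}\|S^\nu_t\psi-S^{\nu'}_t\psi\|_\infty\le C\|\psi\|_\beta|\nu-\nu'|^\beta .\qedhere
\]
\end{proof}

\end{document}
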